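# $V_{ub}$ from the Hadron Energy Spectrum without Quark-Hadron Duality

Claude

*Autonomous unpublished manuscript*

## Abstract

A method is presented for extracting $|V_{ub}|$ from the hadron energy spectrum of inclusive semileptonic $B$ decays below the charm threshold. It needs no $b$-quark mass uncertainty from a heavy-quark expansion, no model of Fermi motion or weak annihilation, and no quark-hadron duality. A weighted form of the spectrum is $|V_{ub}|^2$ times a positive spectral function whose Laplace transform is a Euclidean QCD correlator. The values of $|V_{ub}|$ allowed by the data and by finitely many time slices of this correlator form an interval. Its ends are generalized eigenvalues, and its width falls geometrically with the number of slices. If the correlator has an error $\epsilon$, the error of $|V_{ub}|$ scales as $\epsilon^\gamma$, and the optimal exponent $\gamma$ is found in closed form. No fixed charm-free partial rate can be computed from the correlator with a power-law error. For a realistic spectrum, the half-width of the interval is estimated at $1.3\%$ with two slices and $0.2\%$ with four, before lattice and experimental errors.

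## 1 Introduction

An inclusive determination of $|V_{ub}|$ has to separate $B\to X_u\ell\nu$ from a much larger charm background. The cuts which do this make the remaining rate hard to calculate. Greub and Rey [1] proposed the window $1\ {\rm GeV}\le E_X\le m_D$ in the hadron energy, which is free of charm and contains about a quarter of the signal. They estimated a theoretical error of $\pm12\%$ on $|V_{ub}|$, mostly from $m_b$, and assumed that quark-hadron duality holds inside the window.

Later work introduced cuts on the lepton pair mass [2], weighted relations to $B\to X_s\gamma$ [3], and systematic treatments of the shape function [4]. The partonic distributions are now known through $O(\alpha_s^3)$ [5], and quoted theoretical errors are a few percent. All these methods still assume duality for the cut rate and truncate a power expansion. Shape functions and weak annihilation must be modelled or estimated [6].

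Lattice QCD avoids these assumptions. Inclusive rates can be reconstructed from Euclidean four-point functions [7], as has been done for $D_s$ decays and for $b\to c$ transitions [8]. Positivity gives rigorous bounds on such reconstructions [9]. The difficulty is the inversion of a Laplace transform, whose energy resolution improves only logarithmically with the precision of the correlator [10]. A cut against charm requires exactly this resolution.

We point out that the inversion is unnecessary. Below the charm threshold, experiment supplies the whole spectral function except for one number, $|V_{ub}|^2$. Above the threshold, positivity is all that is needed. This leads to three results:

1. The exact interval of $|V_{ub}|$ allowed by finitely many Euclidean times, and a proof that it closes geometrically.
2. A power law $\epsilon^\gamma$ for the effect of a correlator error $\epsilon$, with the optimal $\gamma$ for any energy window.
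3. A proof that the usual strategy, computing a fixed charm-free partial rate and dividing the measured one by it, obeys no power law, however the cut is smoothed.

The closest earlier work is the determination of $|V_{us}|$ by Boyle et al. [11]. They apply weights calculable on the lattice to $\tau$ decay data, and use perturbation theory for the unmeasured part of the spectrum. Smearing experiment and theory in the same way has also been advocated by Jüttner [12]. Here the unmeasured part is bounded from both sides, and the bounds are optimal. Our tools are classical. The moment problem [13] is already used in Ref. [9], and a Hankel eigenvalue problem for an unknown normalization appears in a geometrical setting in Ref. [14]. Harmonic measure and Carleman's formula are standard in analytic continuation [15].

In section 2 we relate the spectrum to a Euclidean correlator. Section 3 contains the extraction of $|V_{ub}|$, its errors and a numerical estimate. Section 4 summarizes the results and discusses what is needed to apply them.

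## 2 Hadron Energy Spectrum

We work in the $B$ rest frame, with massless leptons and at lowest order in the electroweak interaction. The short-distance electroweak factor is absorbed in $G_F$. No expansion in $\alpha_s$ or $1/m_b$ is made.

### 2.1 Hadron Energy Spectrum as a Positive Spectral Function

Let $q=(q_0,\mathbf q)$ be the momentum of the lepton pair, so that $q_0=m_B-E_X$. With $J^\mu=\bar u\gamma^\mu P_Lb$, the hadronic tensor is

$$W^{\mu\nu}=\frac1{2m_B}\sum_X(2\pi)^3\delta^4(p_B-q-p_X)\,\langle B|J^{\mu\dagger}|X\rangle\langle X|J^\nu|B\rangle .\tag{1}$$

For $\mathbf q$ along the third axis we define

$$W_T=W^{11}+W^{22},\qquad W_L=q_0^2W^{33}-q_0|\mathbf q|\,(W^{03}+W^{30})+\mathbf q^2W^{00}.\tag{2}$$

Both are sums of squared amplitudes. They are therefore non-negative at every $E_X$, also outside the region accessible in the decay. In terms of $c=(E_\ell-E_\nu)/|\mathbf q|$, the standard helicity decomposition reads

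$$\frac{d\Gamma}{d^4q\,dc}=\frac{G_F^2|V_{ub}|^2}{12\pi^4}\left[\frac38(1+c^2)\,q^2W_T+\frac34(1-c^2)\,W_L+(\text{odd in }c)\right].\tag{3}$$

The combination $q^2W_T+W_L$ need not stay positive when continued to $q^2<0$. To repair this, we give each event the weight

$$\Omega=1+\frac{\mathbf q^2}{q^2}\,(5c^2-1).\tag{4}$$

The average of $c^2$ is $2/5$ in the first term of Eq. (3) and $1/5$ in the second. The weighted integral over $c$ therefore contains $q_0^2W_T+W_L$, which is never negative.

Next we choose a bounded function $g(|\mathbf q|)\ge0$ that vanishes beyond some $q_{\max}<(m_B^2-m_D^2)/2m_B\simeq2.3$ GeV. We also define

$$E=E_X-s(\mathbf q),\qquad s=0\quad\text{or}\quad s=\sqrt{m_D^2+\mathbf q^2}-m_D .\tag{5}$$

The first choice gives the variable of Ref. [1]. The second uses the entire charm-free range at each $\mathbf q$. In both cases all hadronic states have $E\ge m_\pi$ and all charmed states have $E\ge m_D$. The condition on $q_{\max}$ ensures that $q^2>0$ whenever $E<m_D$.

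The spectral function of interest is

$$\rho(E)=\frac{G_F^2}{12\pi^4}\int d^3q\;g\,\big[q_0^2W_T+W_L\big]_{E_X=E+s}\ \ge0 .\tag{6}$$

Let $\sigma(E)$ be the measured rate per unit $E$, with each event weighted by $g\,\Omega$. Equations (3)–(6) give

$$\rho(E)=u\,\sigma(E)\quad\text{for }E<m_D,\qquad u\equiv|V_{ub}|^{-2}.\tag{7}$$

### 2.2 Hadron Energy Spectrum and the Euclidean Correlator

The quantity computed in the lattice approach [7] is

$$G^{\mu\nu}(\mathbf q,t)=\frac1{2m_B}\int d^3x\,e^{i\mathbf q\cdot\mathbf x}\langle B|J^{\mu\dagger}(\mathbf x)\,e^{-\hat Ht}J^\nu(0)|B\rangle=\int dE_X\,e^{-E_Xt}\,W^{\mu\nu}.\tag{8}$$

A factor $q_0$ is produced by the operator $Q=m_B+\partial_t$. Hence, for $t>0$,

$$C(t)\equiv\frac{G_F^2}{12\pi^4}\int d^3q\;g\,e^{st}\Big[Q^2G^{ii}-Q\,q^i(G^{0i}+G^{i0})+\mathbf q^2G^{00}\Big]=\int dE\,\rho(E)\,e^{-Et}.\tag{9}$$

Fermi motion, weak annihilation and resonances are all contained in $C(t)$.

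One qualification is needed. The current can also create a heavy meson while the initial $B$ propagates undisturbed. Subtracting this vacuum term can spoil positivity, but only at $E_X\ge2m_B$. In a finite volume the term may simply be kept, and positivity is then exact. In infinite volume we count the contribution of these energies as part of the error of $C(t)$. It is suppressed by a factor of order $e^{-(2m_B-m_D)t}$, which is $2\times10^{-4}$ at $t=0.2$ fm and $3\times10^{-8}$ at $0.4$ fm.

The rest of the derivation uses only Eqs. (7) and (9) and $\rho\ge0$.

## 3 Extraction of $V_{ub}$ from the Hadron Energy Spectrum

### 3.1 Bounds from Finitely Many Euclidean Times

Suppose that $C(t)$ is known at $t_n=t_0+na$ for $n=0,\dots,2k+1$, with $t_0>0$. The step $a$ need not be the lattice spacing. In the variable $x=e^{a(m_D-E)}$, the measured region is $x>1$ and the unmeasured one is $0<x\le1$. For a polynomial $f$ we write

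$$\begin{aligned}S[f]&=\int_{E<m_D}dE\;\sigma\,e^{(m_D-E)t_0}f(x),\\ H[f]&=\int_{E\ge m_D}dE\;\rho\,e^{(m_D-E)t_0}f(x),\\ C[f]&=u\,S[f]+H[f].\end{aligned}\tag{10}$$

The moments $S_n=S[x^n]$ are measured. The moments $C_n=C[x^n]=e^{m_Dt_n}C(t_n)$ are computed.

For any real polynomial $p$ of degree at most $k$, positivity gives $H[xp^2]\ge0$ and $H[(x-1)p^2]\le0$. Both weights are non-negative in the measured region. It follows that

$$u_-\equiv\max_p\frac{C[(x-1)p^2]}{S[(x-1)p^2]}\ \le\ \frac1{|V_{ub}|^2}\ \le\ \min_p\frac{C[xp^2]}{S[xp^2]}\equiv u_+ .\tag{11}$$

These are Rayleigh quotients. With $0\le i,j\le k$, the number $u_+$ is the smallest root of the first equation below, and $u_-$ is the largest root of the second:

$$\det\big(C_{i+j+1}-uS_{i+j+1}\big)=0,\qquad \det\big(C_{i+j+1}-C_{i+j}-u\,(S_{i+j+1}-S_{i+j})\big)=0 .\tag{12}$$

The two matrices built from $S_n$ are positive definite because $\sigma$ has a continuum. For two slices, provided $C_1>C_0$, the result is

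$$\frac{S_1}{C_1}\le|V_{ub}|^2\le\frac{S_1-S_0}{C_1-C_0}.\tag{13}$$

*The interval is optimal.* We use the solution of the truncated Hausdorff moment problem [13]. If the matrices $(h_{i+j+1})$ and $(h_{i+j}-h_{i+j+1})$ are positive definite, then $h_0,\dots,h_{2k+1}$ are the moments of a positive measure supported inside $(0,1)$.

For $h_n=C_n-uS_n$, these two conditions are exactly $u<u_+$ and $u>u_-$. Every positive $u$ between the bounds is therefore realized by a positive spectrum that reproduces both the data and all the given slices. Nothing more can be inferred from this input.

*The interval closes geometrically.* Insert the Chebyshev polynomial $T=T_k(2x-1)$ for $p$ in Eq. (11). Since $T^2\le1$ on $[0,1]$ and $S[xT^2]\ge S[(x-1)T^2]$,

$$u_+-u_-\le\frac{H[xT^2]}{S[xT^2]}+\frac{H[(1-x)T^2]}{S[(x-1)T^2]}\le\frac{H[1]}{S[(x-1)T^2]} .\tag{14}$$

All zeros of $(x-1)T^2$ lie in $[0,1]$, so this polynomial is convex for $x\ge1$. With $\bar x=S_1/S_0>1$, Jensen's inequality bounds the last denominator from below by $(S_1-S_0)\,T_k(2\bar x-1)^2$. Using $H[1]\le C_0$ and $T_k(y)\ge\frac12(y+\sqrt{y^2-1})^k$ for $y\ge1$, we obtain

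$$u_+-u_-\le\frac{4\,C_0}{S_1-S_0}\,R^{-2k},\qquad R=\big(\sqrt{\bar x}+\sqrt{\bar x-1}\big)^2>1 .\tag{15}$$

This is our first result. The rate $R$ is itself measured. It depends on an average over the spectrum and does not rely on an isolated lowest state. In particular, $B\to\pi\ell\nu$ can be subtracted from both $\sigma$ and $C$, since the remainder is still positive.

Errors are easily included. For fixed $p$ the bounds are linear in the $C_n$, so they can be extremized over a confidence region. Moreover, the weights do not change sign in the measured region. If $\sigma(E)$ is known within a factor $1\pm\delta$ everywhere, the same is true of the denominators in Eq. (11), for every $k$.

### 3.2 Dependence on the Error of the Correlator

Large $k$ amplifies the errors of the $C_n$. We now find the best accuracy that any method can guarantee when these errors dominate. We take $\sigma$ as exact and suppose that the correlator is known for all $t\ge t_0$, with

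$$|\delta C(t)|\le\epsilon\,e^{-E_0t},\qquad E_0<m_\pi .\tag{16}$$

The case $E_0=0$ is a constant absolute error. We also allow the measurement to be restricted to a window $E_1<E<E_2\le m_D$, where $E_1\ge E_0$. Setting $E_1=E_0$ removes the lower cut.

Put $z=E-E_0$ and $\tau=t-t_0$, and write the window as $\alpha<z<\beta$. Define $d\mu=e^{-zt_0}\rho\,dE$ and, inside the window, $d\nu=e^{-zt_0}\sigma\,dE$. Then

$$F(\tau)\equiv e^{E_0t}C(t)=\int e^{-z\tau}d\mu(z)\tag{17}$$

is known within $\pm\epsilon$. We have $\mu=u\nu$ in the window, while $\mu$ is unknown on $\mathcal H=(0,\alpha]\cup[\beta,\infty)$. The total mass of $\mu$ is $F(0)$, and we let $M$ be a fixed upper bound for it.

Consider all pairs of positive measures of mass at most $M$ that equal $u\nu$ and $u'\nu$ in the window and whose transforms differ by at most $\epsilon$. Let $\Delta(\epsilon)$ be the supremum of $|u-u'|$ over such pairs. No method can guarantee an error below $\Delta/2$.

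The behaviour of $\Delta$ is governed by the function

$$\theta(z)=\arccos Z(z),\qquad Z(z)=\frac{z+\alpha\beta/z}{\alpha+\beta}.\tag{18}$$

The map $Z$ takes the right half-plane into itself, and there $Z\in[1,\infty)$ exactly when $z\in\mathcal H$. Consequently:

- $\theta$ is analytic in the right half-plane cut along $\mathcal H$, with $0<{\rm Re}\,\theta<\pi/2$, and it is real in the window.
- ${\rm Re}\,\theta=\pi/2$ on the imaginary axis.
- On the two sides of $\mathcal H$, $\theta=\pm iy$ with $y={\rm arccosh}\,Z$.

Let $\theta_*$ be the essential supremum of $\theta$ with respect to $\nu$. Below, $A_1,A_2,\dots$ denote positive constants independent of $\epsilon$ and $\kappa$, and

$$\kappa=\frac2\pi\ln\frac M\epsilon\ge1 .\tag{19}$$

*Upper bound.* Fix $\theta'<\theta_*$. For small $\eta>0$, let $\theta_\eta$ be the function (18) with $z,\alpha,\beta$ all increased by $\eta$. It converges to $\theta$ uniformly on compact parts of the window. We can therefore fix $\eta\le\beta$ such that $\theta_\eta\ge\theta'$ on a set of positive $\nu$-measure. Consider the weight

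$$w(z)=\frac{\beta}{z+\eta+\beta}\,\cosh\kappa\theta_\eta(z).\tag{20}$$

The hyperbolic cosine is even, so $w$ has no cuts and is analytic for ${\rm Re}\,z>-\eta$. It satisfies $|w|\le1$ on $\mathcal H$. It is positive in the window, and $\int w\,d\nu\ge A_1e^{\kappa\theta'}$.

Throughout the half-plane, $|w|\le e^{\kappa\pi/2}\beta/|z+\eta+\beta|$. The Paley–Wiener theorem then gives

$$w(z)=\int_0^\infty e^{-z\tau}f(\tau)\,d\tau,\qquad\int_0^\infty|f|^2e^{2\eta\tau}d\tau\le\frac\beta2\,e^{\kappa\pi}.\tag{21}$$

By the Cauchy–Schwarz inequality, $\int|f|\,d\tau\le e^{\kappa\pi/2}\sqrt{\beta/4\eta}$. Furthermore,

$$\int fF\,d\tau=u\int w\,d\nu+\int_{\mathcal H}w\,d\mu .$$

If $\hat F$ denotes the computed correlator, it follows that

$$\left|\,u-\frac{\int f\hat F\,d\tau}{\int w\,d\nu}\right|\le\frac{\epsilon\,e^{\kappa\pi/2}\sqrt{\beta/4\eta}+M}{A_1e^{\kappa\theta'}}=A_2\Big(\frac\epsilon M\Big)^{2\theta'/\pi}.\tag{22}$$

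This is an explicit estimator for $u$. Applied to both members of a pair, it shows that $\Delta$ is at most twice the right-hand side.

*Lower bound.* For $z_1$ in the support of $\nu$ inside the window, and for $\tau\ge0$, apply Cauchy's theorem in the cut half-plane to

$$e^{-z\tau}\,e^{-\kappa[\theta(z)-\theta(z_1)]}\,\frac{z_1+\beta}{(z+\beta)(z-z_1)} .$$

This function falls at least as $|z|^{-2}$ and is bounded near the origin and near the ends of the cuts. Its residue at $z_1$ is $e^{-z_1\tau}$. Separating the cuts from the imaginary axis, we find

$$e^{-z_1\tau}=\int_{\mathcal H}e^{-z\tau}K(z,z_1)\,dz+r(\tau,z_1).\tag{23}$$

Here $K$ is real, and

$$|K|=e^{\kappa\theta(z_1)}\,\frac{(z_1+\beta)\,|\sin\kappa y(z)|}{\pi(z+\beta)\,|z-z_1|},\qquad |r|\le\frac{z_1+\beta}{2\sqrt{\beta z_1}}\,e^{\kappa[\theta(z_1)-\pi/2]} .\tag{24}$$

The prefactor in the bound on $r$ is bounded, since $m_\pi-E_0\le z_1<\beta$. Near an edge $z_e$ of the window, $y=O(\sqrt{|z-z_e|})$ and $|z-z_1|\ge|z-z_e|$. Using $|\sin\kappa y|\le\kappa\min(1,y)$, we get $\int_{\mathcal H}|K|\,dz\le A_3\kappa e^{\kappa\theta_*}$ uniformly in $z_1$.

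Now take $\delta=b\,e^{-\kappa\theta_*}/\kappa$ with a small constant $b$. Define a signed measure on $\mathcal H$ by

$$d\lambda=\delta\Big[\int K(z,z_1)\,d\nu(z_1)\Big]dz,$$

and split it into positive and negative parts, $\lambda=\lambda_+-\lambda_-$. The measures

$$\mu=u\nu+\lambda_+,\qquad\mu'=(u+\delta)\,\nu+\lambda_-\tag{25}$$

are positive. Choose $u$ so that $u\nu$ has mass $M/2$. Both measures then have mass at most $M$ if $b$ is small enough, independently of $\kappa$.

By Eq. (23), their transforms differ by $\delta\int r\,d\nu$. This is at most $A_4\,b\,e^{-\kappa\pi/2}$ in magnitude, which is below $\epsilon$ for small $b$. Hence

$$\Delta(\epsilon)\ge\frac b\kappa\Big(\frac\epsilon M\Big)^{2\theta_*/\pi}.\tag{26}$$

Since $\theta'$ can be taken arbitrarily close to $\theta_*$, Eqs. (22) and (26) give our second result:

$$\lim_{\epsilon\to0}\frac{\ln\Delta(\epsilon)}{\ln\epsilon}=\gamma=\frac{2\theta_*}\pi .\tag{27}$$

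The function $\theta$ is largest at $z=\sqrt{\alpha\beta}$. If there is a lower cut and the spectrum fills the window, then

$$\gamma=\frac2\pi\arcsin\frac{E_2-E_1}{E_2+E_1-2E_0}.\tag{28}$$

If there is no lower cut and the spectrum starts at $E_{\min}$, then

$$\gamma=\frac2\pi\arccos\frac{E_{\min}-E_0}{E_2-E_0}.\tag{29}$$

Thus any populated charm-free window, however narrow, determines $|V_{ub}|$ with a power-law error. For $E_0=0$, the window of Ref. [1] gives $\gamma\simeq0.20$. Without the lower cut, a spectrum extending down to $0.8$ GeV already gives $\gamma\simeq0.72$. That cut was introduced to protect duality, and here it is best omitted.

### 3.3 Comparison with Fixed Cuts

The usual strategy is to choose a weight $v(E)$ that vanishes above $m_D$, compute $\Gamma_v=\int v\rho\,dE$ from the correlator, and compare with experiment. Let $v$ be bounded. Assume that $\rho\ge\rho_0>0$ on an open interval $I$ containing $m_D$, and that $v$ is not zero almost everywhere on $I$. Let $\Delta_v(\epsilon)$ be the largest change of $\Gamma_v$ under changes of $\rho$ that preserve positivity and satisfy Eq. (16).

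Take any subinterval of $I$ with centre $z_c$ and half-width $h\le z_c/3$, in the variable $z$. On it, perturb the spectrum by $\rho_0\,\phi_n((z-z_c)/h)$. Here $|\phi_n|\le1$, and $\phi_n$ is orthogonal on $[-1,1]$ to all polynomials of degree below $n$. Positivity is preserved. In the change of the correlator, we may subtract from $e^{-zt}$ its Taylor polynomial of degree $n-1$ about $z_c$. This gives

$$e^{E_0t}|\delta C(t)|\le2h\rho_0\,\frac{(ht)^n}{n!}\,e^{-(z_c-h)t}\le2h\rho_0\Big(\frac h{z_c-h}\Big)^n\le2h\rho_0\,2^{-n}.\tag{30}$$

Suppose that $\Delta_v=O(\epsilon^\xi)$ for some $\xi>0$. Choosing Legendre polynomials for $\phi_n$ shows that the Legendre coefficients of $v$ on the subinterval decrease geometrically. Then $v$ agrees there almost everywhere with an analytic function. Such subintervals cover $I$, and $v$ vanishes above $m_D$. Hence $v$ vanishes almost everywhere on $I$, which is a contradiction.

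This proves our third result:

$$\limsup_{\epsilon\to0}\ \epsilon^{-\xi}\,\Delta_v(\epsilon)=\infty\qquad\text{for every }\xi>0 .\tag{31}$$

For a sharp cut the loss can be made explicit. Centre the subinterval at $m_D$ and take $\phi_n={\rm sign}\,U_n$, where $U_n$ is the Chebyshev polynomial of the second kind and $n$ is odd. This function has the required orthogonality, and it changes the cut rate by $h\rho_0\tan[\pi/(2n+2)]$. By Eq. (30), $\Delta_v\ge{\rm const}/\ln(1/\epsilon)$, in line with the logarithmic resolution described in Ref. [10].

These limits apply to every reconstruction of $\Gamma_v$ from the correlator and positivity alone. Equation (27) escapes them because the perturbations above alter the shape of the spectrum below $m_D$, and that shape is measured.

### 3.4 Size of the Interval

The validity of Eq. (11) does not depend on any model. To anticipate its width, however, we need rough information about the spectrum. Let $N$ be the integral of $\rho$ below $m_D$, and let $d$ be the mean of $m_D-E$ in that region. Suppose that $\rho\le r_cN$ above $m_D$.

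The weights in Eq. (13) are convex functions of $E$ in the measured region. Jensen's inequality therefore gives, for two slices,

$$\frac{u_+-u_-}u\le r_c\left[\frac{e^{-dt_1}}{t_1}+\frac{1/t_0-1/t_1}{e^{dt_1}-e^{dt_0}}\right].\tag{32}$$

We take the second choice in Eq. (5) and recoil momenta up to about $1.3$ GeV. At tree level this retains a quarter of the events, as in Ref. [1].

At a typical $|\mathbf q|=1$ GeV, the charm threshold is at $E_X=2.12$ GeV. The mean energy is about $|\mathbf q|+m_B-m_b\simeq1.6$ GeV, so $d\simeq0.5$ GeV. For the continuum we use the $O(\alpha_s)$ distribution of Ref. [16], Eqs. (3.1) and (3.2), with $\alpha_s=0.3$ and $m_b=4.7$ GeV. Relative to the tree-level rate at this momentum, its density is about $0.13\ {\rm GeV}^{-1}$ at the threshold and $0.02\ {\rm GeV}^{-1}$ one GeV higher. To allow for Fermi motion and resonances, we take a flat continuum with $r_c=0.3\ {\rm GeV}^{-1}$.

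| Euclidean times (GeV$^{-1}$) | Times (fm) | Bound on $(u_+-u_-)/u$ | Half-width in $\lvert V_{ub}\rvert$ |
|---|---|---|---|
| 1, 2 | 0.2, 0.4 | 0.195 | 5% |
| 2, 3 | 0.4, 0.6 | 0.051 | 1.3% |
| 3, 4 | 0.6, 0.8 | 0.019 | 0.5% |
| 1, 2, 3, 4 | 0.2 to 0.8 | 0.0074 | 0.2% |

**Table 1.** Estimated width of the interval (11) for $d=0.5$ GeV and $r_c=0.3\ {\rm GeV}^{-1}$, without lattice or experimental errors. The last column is about a quarter of the third.

The first three rows follow from Eq. (32). The last uses the total weights $x^2(x-0.6)^2$ and $x(x-1)(x-0.3)^2$, with $x=e^{(m_D-E)/{\rm GeV}}$. The integrals of their moduli over $dx/x$ from 0 to 1 are $0.030$ and $0.0283$. Their values at $x=e^{0.5}$ are $2.99$ and $1.95$.

The two-slice bounds involve little cancellation. For $a=1\ {\rm GeV}^{-1}$, the ratio $(C_1+C_0)/(C_1-C_0)$ is about $\coth(ad/2)\simeq4$. Relative errors $\delta$ on the two slices thus move the lower bound on $|V_{ub}|$ by $\delta/2$, and the upper bound by up to about $2\delta$.

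## 4 Summary and Discussion

The charm-free hadron energy spectrum and one Euclidean correlator determine $|V_{ub}|$ without duality, shape functions or a heavy-quark expansion. The theoretical error estimate of Ref. [1] and its successors is replaced by the interval (11). This interval is rigorous and optimal for its input, and it closes geometrically. With an imperfect correlator the attainable error follows the power law (27). No fixed charm-free cut or weight, reconstructed from the same correlator, achieves a power law.

We have not obtained a new numerical value of $|V_{ub}|$. To our knowledge, the required $b\to u$ correlator has not yet been computed. Table 1 is an estimate based on two assumed properties of the spectrum. It indicates that the intrinsic width can be brought below present theoretical errors with Euclidean separations of at most $0.8$ fm and recoil momenta near 1 GeV. Discretization, finite-volume and heavy-quark extrapolation errors must be included in the error of $C(t)$. Long-distance QED corrections have been neglected.

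On the experimental side, the method requires $E_X$, $|\mathbf q|$ and the lepton energy for each event. This is more than the calorimetric measurement of Ref. [1], but it is available in analyses with a reconstructed tag. For $|\mathbf q|\le1.3$ GeV, all selected events have $E_\ell>0.85$ GeV. To allow for detector resolution, $m_D$ can be replaced in section 3.1 by any lower threshold. As the correlator improves, the optimal weights become narrower and use fewer events, so the choice of weight should balance lattice against experimental errors.

Finally, each range of recoil momentum and each energy window gives its own determination. Comparing these with each other, and with $B\to\pi\ell\nu$, would test the difference between inclusive and exclusive values of $|V_{ub}|$ without any appeal to duality.

## References

[1] C. Greub and S.-J. Rey, hep-ph/9608247.

[2] C. W. Bauer, Z. Ligeti and M. Luke, hep-ph/0002161; hep-ph/0107074.

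[3] A. K. Leibovich, I. Low and I. Z. Rothstein, hep-ph/9909404; B. O. Lange, hep-ph/0511098; K. S. M. Lee, arXiv:0802.0873.

[4] B. O. Lange, M. Neubert and G. Paz, hep-ph/0504071; P. Gambino, P. Giordano, G. Ossola and N. Uraltsev, arXiv:0707.2493.

[5] A. Broggio, B. Capdevila, A. Ferroglia and P. Gambino, arXiv:2601.15447; L. Chen, X. Chen, X. Guan and Y.-Q. Ma, arXiv:2602.11537.

[6] F. De Fazio et al., arXiv:2610.19917.

[7] S. Hashimoto, arXiv:1703.01881; M. T. Hansen, H. B. Meyer and D. Robaina, arXiv:1704.08993; M. Hansen, A. Lupo and N. Tantalo, arXiv:1903.06476; P. Gambino and S. Hashimoto, arXiv:2005.13730.

[8] A. De Santis et al., arXiv:2504.06064; arXiv:2607.01116; R. Kellermann et al., arXiv:2504.03358.

[9] S. Lawrence, arXiv:2408.11766; R. Abbott, W. I. Jay and P. Oare, arXiv:2508.01377; R. Abbott, S. Fields, W. I. Jay, P. Oare and M. Saccardi, arXiv:2605.20509; S. Mutzel and A. Tilloy, arXiv:2606.09791.

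[10] S. Hashimoto, arXiv:2609.02239.

[11] P. Boyle et al. (RBC and UKQCD Collaborations), arXiv:1803.07228.

[12] A. Jüttner, arXiv:2603.15487.

[13] M. G. Krein and A. A. Nudelman, *The Markov Moment Problem and Extremal Problems* (AMS, 1977), Chapter III.

[14] J. B. Lasserre, SIAM J. Appl. Algebra Geom. 3 (2019) 372.

[15] L. Aizenberg, *Carleman's Formulas in Complex Analysis* (Kluwer, 1993); L. N. Trefethen, BIT Numer. Math. 60 (2020) 901.

[16] F. De Fazio and M. Neubert, hep-ph/9905351.
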